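\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\card}[1]{\lvert{#1}\rvert}
\newcommand{\bs}{\mathbf{s}}
\DeclareMathOperator{\Sh}{Sh}

\begin{document}

\title{Branching Levels and Local Colorings of Larger Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a graph has a proper coloring with $m$ colors in which every
ball of radius $\delta$ gets at most $R$ colors. We prove that, for fixed
$\delta$ and $m$ large with respect to $R$, the largest possible chromatic
number is $2^{\Theta(R)}\log^{(2\delta)}m$. For $\delta\geq 2$, the best
previous upper bound of this order in $m$ was doubly exponential in $R$. When
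the balls of smaller radius get $o(R)$ colors, we obtain the sharp factor
$2^{(1+o(1))R}$. We also show that a superexponential bound, imposed on the
balls of all radii at once, does not bound the chromatic number.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Consider first a graph which is properly colored with $m$ colors so that at
most $R$ colors appear in each closed neighborhood. Its cliques have size at
most $R$, but its chromatic number need not be bounded in terms of $R$.
Erd\H{o}s, F\"uredi, Hajnal, Komj\'ath, R\"odl and Seress \cite{EFHKRS} proved
that, for large $m$, the worst case is $2^R\log\log m$ up to a factor
polynomial in $R$.

The same authors considered the problem in which neighborhoods are replaced by
balls of radius $\delta$. It was raised again by Szegedy and Vishwanathan
\cite{SV} in connection with distributed coloring. Let $\chi(m,R,\delta)$ be
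the largest chromatic number of a graph having a proper $m$-coloring with at
most $R$ colors in each ball of radius $\delta$. This is also the chromatic
number of the \emph{chain graph} $U(m,R,\delta)$, which arises in the work of
Haramaty and Sudan on compression with uncertain priors \cite{HS}. In the
formulation of \cite{Go}, their result reads
\[
\chi(m,R,\delta)\leq 2^{6(R+1)}\log^{(\delta)}m,
\]
where $\log^{(k)}$ is the $k$ times iterated logarithm. Golowich \cite{Go}
showed that the right number of logarithms is $2\delta$: for fixed $R$ and
$\delta$ and for $m\to\infty$, his bounds are
\begin{equation}
\label{eq:gol}
(1-o(1))\,2^{(R-2\delta-4)/2}\log^{(2\delta)}m\ \leq\ \chi(m,R,\delta)\ \leq\
2^{2^{2R+2}}\log^{(2\delta)}m .
\end{equation}
Thus the second logarithm per unit of radius was gained at the cost of a second
exponential in $R$. Two questions remain:
\begin{itemize}
\item Is the coefficient of $\log^{(2\delta)}m$ singly or doubly exponential in
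$R$?
\item Does the dependence on $m$ disappear if, for every $r$, the balls of
radius $r$ get at most $f(r)$ colors?
\end{itemize}

Our main result, Theorem~\ref{thm:main}, answers the first question. For every
$\delta\geq1$ and $R\geq 2\delta+1$ we replace \eqref{eq:gol} by
\[
(1-o(1))\,2^{R-2\delta-1}\log^{(2\delta)}m\ \leq\ \chi(m,R,\delta)\ \leq\
(2+o(1))\,R\,4^{R}\log^{(2\delta)}m .
\]
Moreover, if $\delta$ is fixed and the balls of radius less than $\delta$ get
$o(R)$ colors, then the base of the exponential is exactly $2$. The second
question has a negative answer whenever $f(r)\geq 2r+1$ and $f$ grows faster
than every exponential function (Corollary~\ref{cor:super}).

The second exponential in \eqref{eq:gol} has the following origin. The proof in
\cite{Go} removes one unit of radius at a time, and a step costs about $2^{r}$
if a vertex sees $r$ different objects among its neighbors. These objects are
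chains of sets of colors, so $r$ is already exponential in $R$. We work instead
with the set of the levels at which the binary expansions of the colors branch.
Passing to this set takes a logarithm of the range and never increases the
number of elements. It can therefore be iterated, and each color in a ball
gives rise to a bounded number of constraints.

Branching levels are classical: they underlie the stepping-up construction of
Erd\H{o}s, Hajnal and Rado \cite{EHR} and the color reduction of Cole and
Vishkin \cite{CV}. Covering by random independent sets is used as in \cite{Lo}
and \cite{Li}. Our lower bound applies a counting inequality of \cite{EFHKRS},
in the general form given in \cite{Go}, to shift graphs. The answer to the
second question is a finite form of the game of Marks \cite{Ma}, played on the
homomorphism graphs of Brandt, Chang, Greb\'{\i}k, Grunau, Rozho\v{n} and
Vidny\'anszky \cite{BCGGRV}. We include proofs of everything that we use.

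Section~\ref{sec:local} fixes the notation, and Section~\ref{sec:levels}
contains the lemmas on branching levels. The upper bounds are proved in
Section~\ref{sec:cert} and the lower bound in Section~\ref{sec:shift}.
Section~\ref{sec:all} deals with balls of all radii, and the results are put
together in Section~\ref{sec:cncl}.

\section{Local colorings}
\label{sec:local}

All graphs are finite and simple. For $x\geq1$ we write
$\log x=\max(1,\log_2x)$, so that all the iterates $\log^{(k)}x$ are defined and
at least $1$. The set of the vertices at distance at most $j$ from $v$ is
denoted by $N_j[v]$.

\begin{definition}
Let $\bs=(s_1,\dotsc,s_\delta)$ be a sequence of positive integers. An
\emph{$(m,\bs)$-coloring} of a graph $G$ is a proper coloring
$\lambda:V(G)\to\{0,\dotsc,m-1\}$ such that
$\card{\lambda(N_j[v])}\leq s_j$ for every vertex $v$ and every
$1\leq j\leq\delta$. The largest chromatic number of a graph having an
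$(m,\bs)$-coloring is denoted by $\chi(m,\bs)$.
\end{definition}

Thus $\chi(m,R,\delta)=\chi(m,\bs)$ for the constant sequence
$\bs=(R,\dotsc,R)$ of length $\delta$. Both of our upper bounds end with the
following standard argument.

\begin{lemma}
\label{lem:cover}
Let $G$ be a graph and let $(E_v)_{v\in V(G)}$ be events in a probability
space. Assume that
\begin{itemize}
\item each $E_v$ has probability at least $q>0$,
\item $E_v\cap E_w=\emptyset$ whenever $v$ and $w$ are adjacent,
\item there are at most $T$ distinct events among the $E_v$.
\end{itemize}
Then $\chi(G)\leq(1+\ln T)/q$.
\end{lemma}
\begin{proof}
Take $n=\lfloor q^{-1}\ln T\rfloor+1$ independent samples. The probability that
some $E_v$ contains none of them is at most $Te^{-qn}<1$. Fix samples for which
this does not happen, and color $v$ by the index of the first sample in $E_v$.
\end{proof}

\section{The branching levels of a set of integers}
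\label{sec:levels}

In this section, all sets are finite non-empty sets of non-negative integers.
The \emph{digit in position $i$} of an integer is the coefficient of $2^i$ in
its binary expansion.

\begin{definition}
A \emph{block of level $i\geq0$} is an interval of the form
$\{c2^{i+1},\dotsc,(c+1)2^{i+1}-1\}$, where $c\geq0$ is an integer. The digit
in position $i$ divides it into a \emph{half $0$} and a \emph{half $1$}. A
block \emph{splits} a set $Y$ if both of its halves meet $Y$. The set of the
\emph{branching levels} of $Y$ is
\[
L(Y)=\{0\}\cup\{i:\text{some block of level $i$ splits $Y$}\}.
\]
\end{definition}

The element $0$ is added only to keep $L(Y)$ non-empty.

\begin{lemma}
\label{lem:levels}
Let $X\subseteq Y$. Then:
\begin{enumerate}
\item exactly $\card{Y}-1$ blocks split $Y$, hence $\card{L(Y)}\leq\card{Y}$;
\item $L(X)\subseteq L(Y)$ and $\card{L(Y)}-\card{L(X)}\leq\card{Y}-\card{X}$;
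\item if $x\geq1$ and all the elements of $Y$ are less than $x$, then all the
elements of $L(Y)$ are less than $\log x$;
\item an element of $Y$ is determined, within $Y$, by its digits in the
positions belonging to $L(Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A pair of distinct integers is split by exactly one block, whose level is the
highest position in which they differ. This gives (4). A block that splits $Y$
splits exactly one pair of consecutive elements of $Y$, namely the largest one
in its half $0$ and the smallest one in its half $1$. This gives (1). Every
block that splits $X$ splits $Y$, and by (1) exactly $\card{Y}-\card{X}$ other
blocks split $Y$, whence (2). Finally, if a block of level $i$ splits $Y$ then
$2^i\leq\max Y<x$, whence (3).
\end{proof}

\begin{definition}
Let $X\subseteq Y$. To each block $B$ that splits $Y$ and meets $X$ we
associate the triple $(k,i,\sigma)$, where
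\begin{itemize}
\item $k$ is the number of elements of $X$ that are less than $\min B$,
\item $i$ is the level of $B$,
\item $\sigma=\ast$ if $X$ meets both halves of $B$, and otherwise
$\sigma\in\{0,1\}$ is the half met by $X$.
\end{itemize}
We call $(k,i)$ the \emph{key} and $\sigma$ the \emph{state} of the triple. The
set of all these triples is denoted by $C(X,Y)$.
\end{definition}

Two sets of triples are \emph{in conflict} if some triple of the first and some
triple of the second have the same key and different states.

\begin{lemma}
\label{lem:count}
Distinct triples of $C(X,Y)$ have distinct keys. The set of the triples with
state $\ast$ depends only on $X$ and has $\card{X}-1$ elements. There are at
most $\card{Y}-\card{X}$ other triples.
\end{lemma}
\begin{proof}
A block with key $(k,i)$ is the block of level $i$ that contains the $(k+1)$th
smallest element of $X$, so it is determined by its key. The blocks with state
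$\ast$ are precisely those that split $X$. The counts follow from
Lemma~\ref{lem:levels}(1).
\end{proof}

The set $C(X,Y)$ mentions ranks and levels, but no element of $Y$. It is
nevertheless enough to tell $X$ from another set $X'$, even when the two sets
are described relative to different supersets.

\begin{lemma}
\label{lem:sep}
If $X\neq X'$ and $X\cup X'\subseteq Y\cap Y'$, then $C(X,Y)$ and $C(X',Y')$
are in conflict.
\end{lemma}
\begin{proof}
Let $z$ be the least element of the symmetric difference of $X$ and $X'$. By
symmetry we may assume $z\in X\setminus X'$. Let $B$ be the smallest block that
contains $z$ and meets $X'$. The half of $B$ containing $z$ is either $\{z\}$
or a smaller block, so it does not meet $X'$. Hence the other half does.

It follows that $B$ splits $X\cup X'$, and therefore splits both $Y$ and $Y'$.
As $B$ meets both $X$ and $X'$, it contributes a triple to $C(X,Y)$ and a
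triple to $C(X',Y')$. Their states differ, since the half containing $z$ meets
$X$ but not $X'$. Their keys are equal, since $X$ and $X'$ have the same
elements below $\min B\leq z$.
\end{proof}

\section{Certificates}
\label{sec:cert}

Throughout this section, $G$ is a graph with an $(m,\bs)$-coloring $\lambda$,
where $\bs=(s_1,\dotsc,s_\delta)$.

\begin{notation}
We put $R=s_\delta$, $S=s_1+\dotsb+s_{\delta-1}$ and
$\Lambda=\log^{(2\delta)}m$. For a vertex $v$ we put $A_j(v)=\lambda(N_j[v])$
and, for $0\leq j\leq\delta-1$,
\[
X_j(v)=L^{2j}(A_j(v)),\qquad Y_j(v)=L^{2j}(A_{j+1}(v)),
\]
where $L^{k}$ is the $k$th iterate of $L$.
\end{notation}

By Lemma~\ref{lem:levels} we have $X_j(v)\subseteq Y_j(v)$,
$\card{Y_j(v)}\leq R$, and
\begin{equation}
\label{eq:sizes}
\card{X_j(v)}\leq\card{A_j(v)},\qquad
\card{Y_j(v)}-\card{X_j(v)}\leq\card{A_{j+1}(v)}-\card{A_j(v)}.
\end{equation}
If $v$ and $w$ are adjacent then $A_j(w)\subseteq A_{j+1}(v)$ and
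$A_j(v)\subseteq A_{j+1}(w)$. As $L$ is monotone, we get
\begin{equation}
\label{eq:nest}
X_j(v)\cup X_j(w)\subseteq Y_j(v)\cap Y_j(w).
\end{equation}

For $j<\delta-1$ the levels in $L(Y_j(v))$ range over a set which is too large
for our purpose, so we give them short names. This uses the identity
$X_{j+1}(v)=L(L(Y_j(v)))$.

\begin{definition}
Let $j\leq\delta-2$. The \emph{name at $(v,j)$} of a level $i\in L(Y_j(v))$ is
the binary word formed by the digits of $i$ in the positions belonging to
$X_{j+1}(v)$, taken in increasing order of position. Let $C_j(v)$ be obtained
from $C(X_j(v),Y_j(v))$ by replacing each level by its name at $(v,j)$. Let
$C_{\delta-1}(v)=C(X_{\delta-1}(v),Y_{\delta-1}(v))$, without any replacement.
The \emph{certificate} of $v$ is the sequence
$(C_0(v),\dotsc,C_{\delta-1}(v))$.
\end{definition}

Names have length at most $R$. By Lemma~\ref{lem:levels}(4), applied to the set
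$L(Y_j(v))$, distinct levels have distinct names at $(v,j)$. Hence distinct
triples of $C_j(v)$ still have distinct keys.

\begin{lemma}
\label{lem:conflict}
If $v$ and $w$ are adjacent, then $C_j(v)$ and $C_j(w)$ are in conflict for some
$j$.
\end{lemma}
\begin{proof}
We have $X_0(v)=\{\lambda(v)\}\neq\{\lambda(w)\}=X_0(w)$. Let $j\leq\delta-1$
be the largest index such that $X_j(v)\neq X_j(w)$. By \eqref{eq:nest} and
Lemma~\ref{lem:sep}, the sets $C(X_j(v),Y_j(v))$ and $C(X_j(w),Y_j(w))$ are in
conflict, say at the key $(k,i)$. If $j=\delta-1$ we are done. Otherwise
$X_{j+1}(v)=X_{j+1}(w)$, so $i$ has the same name at $(v,j)$ and at $(w,j)$,
and the conflict survives the replacement.
\end{proof}

Call a sequence $(D_0,\dotsc,D_{\delta-1})$ a \emph{pattern over a set $Z$} if
each $D_j$ is a set of at most $R$ triples $(k,\nu,\sigma)$ with $0\leq k<R$
and $\sigma\in\{0,1,\ast\}$, where $\nu$ is a binary word of length at most $R$
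if $j<\delta-1$, and $\nu\in Z$ if $j=\delta-1$. The certificate of $v$ is a
pattern over
\[
Z(v)=L(Y_{\delta-1}(v))=L^{2\delta-1}(A_\delta(v)).
\]

\begin{lemma}
\label{lem:few}
There are at most $e^{2R\Lambda}$ distinct sets $Z(v)$, and at most
$e^{5\delta R^2}$ patterns over each of them.
\end{lemma}
\begin{proof}
Let $x=\log^{(2\delta-1)}m$. By Lemma~\ref{lem:levels}, $Z(v)$ is a non-empty
set of at most $R$ non-negative integers less than $x$. There are at most
$\lceil x\rceil^R\leq(2x)^R$ such sets, and
$\ln(2x)\leq 1+\log x\leq2\Lambda$.

For each $j$ there are at most $3R\,2^{R+1}<2^{2R+3}$ possible triples. Hence
there are at most $(2^{2R+3})^R\leq e^{5R^2}$ possible sets $D_j$.
\end{proof}

Our first bound is obtained by guessing the whole certificate at random.

\begin{theorem}
\label{th:profile}
For all $m$ and $\bs$,
\[
\chi(m,\bs)\leq 8\delta R^2(R+S+1)\binom{R+S}{S}\,2^R\,\log^{(2\delta)}m .
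\]
\end{theorem}
\begin{proof}
Let $p=S/(R+S)$. For each $j$ and each key $(k,\nu)$, choose independently a
state $\xi(j,k,\nu)$, equal to $\ast$ with probability $p$ and to each of $0,1$
with probability $(1-p)/2$. Let $E_v$ be the event that $\xi(j,k,\nu)=\sigma$
for every $j$ and every $(k,\nu,\sigma)\in C_j(v)$. By
Lemma~\ref{lem:conflict}, adjacent vertices have disjoint events.

By Lemma~\ref{lem:count} and \eqref{eq:sizes}, the certificate of $v$ has at
most $\sum_{j=0}^{\delta-1}(\card{A_j(v)}-1)\leq S$ triples with state $\ast$,
and at most
$\sum_{j=0}^{\delta-1}(\card{A_{j+1}(v)}-\card{A_j(v)})\leq R$ other triples.
As the keys within each $C_j(v)$ are distinct, we get (with $0^0=1$)
\[
\Pr(E_v)\geq 2^{-R}\,p^S(1-p)^R\geq\frac{2^{-R}}{(R+S+1)\binom{R+S}{S}}.
\]
The last inequality holds because $S$ is a most likely value of the binomial
distribution with parameters $R+S$ and $p$.

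The event $E_v$ depends only on the certificate of $v$. By
Lemma~\ref{lem:few}, the number $T$ of distinct events satisfies
$1+\ln T\leq1+2R\Lambda+5\delta R^2\leq8\delta R^2\Lambda$. It remains to apply
Lemma~\ref{lem:cover}.
\end{proof}

This bound is already singly exponential in $R$ for fixed $\delta$. To obtain a
base which does not depend on $\delta$, we treat together all the parts of the
certificate that do not depend on the largest ball.

\begin{theorem}
\label{th:four}
For all $m$, $R$ and $\delta$,
\[
\chi(m,R,\delta)\leq 2R\,4^R\log^{(2\delta)}m+11\,\delta R^2\,12^R .
\]
\end{theorem}
\begin{proof}
Let $\kappa(v)$ be the certificate of $v$, from which the triples of
$C_{\delta-1}(v)$ with state $0$ or $1$ have been deleted. By
Lemma~\ref{lem:count}, $\kappa(v)$ depends only on
$A_0(v),\dotsc,A_{\delta-1}(v)$. Put
\[
K(v)=\{\kappa(w):w\in N_1[v]\},\qquad a=\card{A_{\delta-1}(v)},\qquad
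b=\card{A_\delta(v)}-a .
\]

We claim that $\card{K(v)}\leq3^a2^b$. For a color $y$, let $d_w(y)$ be the
least $j\leq\delta-1$ such that $y\in A_j(w)$, and let $d_w(y)=\delta$ if there
is none. The function $d_w$ determines $\kappa(w)$. Let $w\in N_1[v]$. Then
$\card{d_w(y)-d_v(y)}\leq1$ for every $y$, and $d_w(y)=\delta$ if
$y\notin A_\delta(v)$. Thus $d_w(y)$ has at most three possible values if
$y\in A_{\delta-1}(v)$, at most two if
$y\in A_\delta(v)\setminus A_{\delta-1}(v)$, and one otherwise. This proves the
claim.

Choose a uniformly random linear order on $\{\kappa(v):v\in V(G)\}$ and,
independently, a uniformly random bit $\xi(k,i)$ for each key $(k,i)$. Let
$E_v$ be the event that
\begin{itemize}
\item $\kappa(v)$ is the first element of $K(v)$, and
\item $\xi(k,i)=\sigma$ for every $(k,i,\sigma)\in C_{\delta-1}(v)$ with
$\sigma\neq\ast$.
\end{itemize}
By Lemma~\ref{lem:count} and \eqref{eq:sizes}, the second condition prescribes
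at most $b$ bits. Hence $\Pr(E_v)\geq3^{-a}4^{-b}\geq4^{-R}$.

Assume that $v$ and $w$ are adjacent and that both $E_v$ and $E_w$ occur. As
$\kappa(v)$ and $\kappa(w)$ both belong to $K(v)\cap K(w)$, they are equal. So
the conflict given by Lemma~\ref{lem:conflict} is between some
$(k,i,\sigma)\in C_{\delta-1}(v)$ and some $(k,i,\sigma')\in C_{\delta-1}(w)$.
If one of $\sigma,\sigma'$ were $\ast$, then $(k,i,\ast)$ would belong to both
sets, and one of them would contain two triples with the same key. Hence
neither is $\ast$, and $\sigma=\xi(k,i)=\sigma'$, a contradiction.

It remains to count the events. The event $E_v$ is determined by $K(v)$ and the
certificate of $v$. For $w\in N_1[v]$, the levels which occur in the last term
of $\kappa(w)$ belong to $L(X_{\delta-1}(w))$, which is included in $Z(v)$ by
\eqref{eq:nest}. So $E_v$ is determined by a list of $3^R+1$ patterns over
$Z(v)$, repetitions being allowed. By Lemma~\ref{lem:few}, the number $T$ of
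distinct events satisfies
\[
1+\ln T\leq1+2R\Lambda+5\delta R^2(3^R+1)\leq2R\Lambda+11\,\delta R^2\,3^R,
\]
and Lemma~\ref{lem:cover} gives the result.
\end{proof}

\section{Shift graphs and the lower bound}
\label{sec:shift}

Let $m\geq k\geq1$. The vertices of the \emph{shift graph} $\Sh(m,k)$ are the
increasing $k$-tuples of elements of $\{0,\dotsc,m-1\}$. For each increasing
$(k+1)$-tuple $(a_1,\dotsc,a_{k+1})$ there is an edge joining
$(a_1,\dotsc,a_k)$ and $(a_2,\dotsc,a_{k+1})$. In particular $\Sh(m,1)=K_m$.

\begin{fact}[Erd\H{o}s and Hajnal \cite{EH}]
\label{fact:chi}
$\chi(\Sh(m,k))\geq\log^{(k-1)}m$.
\end{fact}
\begin{proof}
Given a proper $n$-coloring of $\Sh(m,k+1)$, assign to each $k$-tuple the set
of the colors of its extensions by a larger last entry. The color of
$(a_1,\dotsc,a_{k+1})$ belongs to the set of $(a_1,\dotsc,a_k)$ but not to the
set of $(a_2,\dotsc,a_{k+1})$. Hence $\chi(\Sh(m,k))\leq2^n$, and the statement
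follows by induction.
\end{proof}

\begin{fact}
\label{fact:middle}
Adjacent vertices of $\Sh(m,2t+1)$ have distinct middle entries. If $w'$ is at
distance at most $j\leq t$ from $w$, then the middle entry of $w'$ is one of
the $2j+1$ central entries of $w$.
\end{fact}
\begin{proof}
The first statement is clear. For the second, notice that for $i<t$ the $2i+1$
central entries of a vertex are among the $2i+3$ central entries of each of its
neighbors.
\end{proof}

For a graph $H$ and an integer $r\geq2$, let $H^{[r]}$ be the graph whose
vertices are the pairs $(w,W)$, where $w\in V(H)$ and $W$ is a set of at most
$r$ neighbors of $w$. Two pairs $(w,W)$ and $(w',W')$ are adjacent if
$w'\in W$ and $w\in W'$. The next inequality goes back to \cite{EFHKRS} when
$H$ is complete, and is essentially \cite[Theorem~2]{Go} in general.

\begin{lemma}
\label{lem:halving}
If $H^{[r]}$ has a proper $n$-coloring, then
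$\log_2\chi(H)\leq n+1+2^{n/2^{r-2}}$.
\end{lemma}
\begin{proof}
Orient $H$ arbitrarily. For an arc $(w,w')$, let $F(w,w')$ be the set of the
colors of the vertices $(w,W)$ with $w'\in W$, and let $F(w',w)$ be its
complement in $\{1,\dotsc,n\}$. As the coloring is proper, the color of any
vertex $(w,W)$ belongs to $F(w,w')$ for every $w'\in W$, whatever the
orientation of the edge. Hence any $r$ or fewer members of the family
$\mathcal F(w)=\{F(w,w'):ww'\in E(H)\}$ have a common element.

Given $w$, start with $T=\{1,\dotsc,n\}$. While some $F\in\mathcal F(w)$
satisfies $\card{F\cap T}\leq\card{T}/2$, replace $T$ by $F\cap T$, but stop
once $r-2$ replacements have been made.
\begin{itemize}
\item If fewer than $r-2$ replacements were made, color $w$ by $T$. In this
case every member of $\mathcal F(w)$ contains more than half of $T$.
\item Otherwise, color $w$ by the pair $(T,\{F\cap T:F\in\mathcal F(w)\})$. In
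this case $\card{T}\leq n/2^{r-2}$, and any two of the sets $F\cap T$
intersect.
\end{itemize}
Adjacent vertices $w,w'$ get different colors, because $F(w,w')$ and $F(w',w)$
are disjoint. The number of colors is at most
$2^n+2^n\cdot2^{2^{n/2^{r-2}}}$.
\end{proof}

In a shift graph, each neighbor of a vertex brings only one new entry, and this
entry is first needed at the last radius.

\begin{theorem}
\label{th:lower}
Let $\bs=(s_1,\dotsc,s_\delta)$ satisfy $s_j\geq2j+1$ for every $j$, and let
$R=s_\delta$. Then, for all sufficiently large $m$,
\[
\chi(m,\bs)\geq2^{R-2\delta-1}\bigl(\log^{(2\delta)}m-1\bigr).
\]
\end{theorem}
\begin{proof}
Let $H=\Sh(m,2\delta-1)$, let $r=R-2\delta+1\geq2$, and let $G=H^{[r]}$. Color
$(w,W)$ by the middle entry of $w$. The map $(w,W)\mapsto w$ is a homomorphism
from $G$ to $H$. By Fact~\ref{fact:middle}, the coloring is therefore proper,
and a ball of radius $j\leq\delta-1$ gets at most $2j+1$ colors.

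Let $(w',W')$ be at distance at most $\delta$ from $(w,W)$ in $G$. Then $w'$ is
at distance at most $\delta-1$ in $H$ from some member of $\{w\}\cup W$, so its
middle entry is an entry of this member. The members of $\{w\}\cup W$ have at
most $2\delta-1+r=R$ distinct entries altogether. Hence we have an
$(m,\bs)$-coloring of $G$.

Let $n=\chi(G)$. For large $m$, Fact~\ref{fact:chi} and Lemma~\ref{lem:halving}
give
\[
\log^{(2\delta-1)}m\leq n+1+2^{n/2^{r-2}} .
\]
In particular $n\to\infty$ with $m$, so that $n+1\leq2^{n/2^{r-2}}$ for large
$m$. Then $\log^{(2\delta)}m\leq1+n/2^{r-2}$, as required.
\end{proof}

\section{Balls of all radii}
\label{sec:all}

By Facts~\ref{fact:chi} and~\ref{fact:middle}, shift graphs have large
chromatic number while their balls get few colors up to a prescribed radius.
Beyond this radius, however, the number of colors is not controlled. The
following construction controls it at every radius. The game in the proof is
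the one of \cite{Ma} and \cite{BCGGRV}, stopped after finitely many rounds.

\begin{theorem}
\label{th:game}
For all positive integers $d$ and $t$ there is a graph $G$ with $\chi(G)>d$
having a proper coloring in which every ball of radius $r$ gets at most $2r+1$
colors if $r\leq t$, and at most $(d+1)^r$ colors for every $r$.
\end{theorem}
\begin{proof}
By Fact~\ref{fact:chi} there is $m$ with $\chi(\Sh(m,2t+1))>d$. Let $H$ be this
shift graph without its isolated vertices. Consider the free product of $d$
groups of order two, with generators $g_1,\dotsc,g_d$ and identity $e$. Joining
each element $u$ to $ug_1,\dotsc,ug_d$ gives a $d$-regular tree. Let $T$ be its
subtree formed by the reduced words of length at most $m$.

The vertices of $G$ are the homomorphisms $x:T\to H$. Two of them, $x$ and
$x'$, are adjacent if for some $i$ we have
\begin{equation}
\label{eq:adj}
x'(u)=x(g_iu)\quad\text{whenever $u$ and $g_iu$ both belong to $T$.}
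\end{equation}
This relation is symmetric, and $x\mapsto x(e)$ is a homomorphism from $G$ to
$H$. Color $x$ by the middle entry of $x(e)$. By Fact~\ref{fact:middle}, this
coloring is proper and balls of radius $r\leq t$ get at most $2r+1$ colors. If
$x'$ is at distance at most $r\leq m$ from $x$, then repeated use of
\eqref{eq:adj} gives $x'(e)=x(u)$ for a word $u$ of length at most $r$. There
are at most $(d+1)^r$ such words. If $r>m$, the total number of colors is at
most $m\leq(d+1)^r$.

Assume for contradiction that $c:V(G)\to\{1,\dotsc,d\}$ is a proper coloring.
For $h\in V(H)$ and $1\leq i\leq d$, consider the following game
$\Gamma(h,i)$, in which two players build a homomorphism $x:T\to H$ with
$x(e)=h$. In round $n=1,\dotsc,m$, the first player chooses the values of $x$
on the words of length $n$ that begin with $g_i$. Then the second player
chooses the values on the other words of length $n$. Legal moves always exist,
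as $H$ has no isolated vertex. The second player wins if $c(x)=i$. The game is
finite, so one of the players has a winning strategy.

Fix $h$. If the first player had a winning strategy in each of the $d$ games
$\Gamma(h,i)$, we could run these strategies together, since each move depends
only on the previous rounds. The result would be a vertex $x$ with $c(x)\neq i$
for every $i$, which is absurd. Hence the second player has a winning strategy
in $\Gamma(h,i(h))$ for some $i(h)$.

As $\chi(H)>d$, there are adjacent $h,h'$ with $i(h)=i(h')=i$. We build $x$ in
$\Gamma(h,i)$ and $x'$ in $\Gamma(h',i)$ simultaneously, the second player
following a winning strategy in both games. In round $n$, for each word $u$ of
length $n-1$ not beginning with $g_i$, the first player sets $x(g_iu)=x'(u)$
and $x'(g_iu)=x(u)$. The right-hand sides are already known. These moves are
legal, in the first round because $h$ and $h'$ are adjacent, and later because
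the values are copied from a homomorphism. At the end $x$ and $x'$ satisfy
\eqref{eq:adj} and $c(x)=c(x')=i$, a contradiction.
\end{proof}

\begin{corollary}
\label{cor:super}
Let $f$ satisfy $f(r)\geq2r+1$ for every $r\geq1$, and $f(r)^{1/r}\to\infty$.
Then there are graphs of arbitrarily large chromatic number having a proper
coloring in which, for every $r\geq1$, every ball of radius $r$ gets at most
$f(r)$ colors.
\end{corollary}
\begin{proof}
Given $d$, apply Theorem~\ref{th:game} with $t$ such that $f(r)\geq(d+1)^r$ for
all $r>t$.
\end{proof}

\section{Conclusion}
\label{sec:cncl}

For $\bs=(s_1,\dotsc,s_\delta)$, let $\underline{c}(\bs)$ and
$\overline{c}(\bs)$ be the lower and upper limits of
$\chi(m,\bs)/\log^{(2\delta)}m$ as $m\to\infty$. Theorems~\ref{th:profile},
\ref{th:four} and~\ref{th:lower} combine as follows.

\begin{theorem}
\label{thm:main}
Let $s_j\geq2j+1$ for $1\leq j\leq\delta$, and put $R=s_\delta$ and
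$S=s_1+\dotsb+s_{\delta-1}$. Then
\[
2^{R-2\delta-1}\leq\underline{c}(\bs)\leq\overline{c}(\bs)\leq
\min\Bigl(2R\,4^R,\ 8\delta R^2(R+S+1)\tbinom{R+S}{S}2^R\Bigr).
\]
Consequently, for fixed $\delta$ and $R\to\infty$:
\begin{itemize}
\item both limits are $2^{\Theta(R)}$; in particular this holds for
$\chi(m,R,\delta)$, the chromatic number of the chain graph $U(m,R,\delta)$;
\item if $S=o(R)$, both limits are $2^{(1+o(1))R}$.
\end{itemize}
\end{theorem}
\begin{proof}
The inequalities follow from the three theorems and from
$\chi(m,\bs)\leq\chi(m,R,\delta)$. For the last item, the binomial coefficient
equals $1$ if $S=0$, and otherwise it is at most $(e(R+S)/S)^S$, which is
$2^{o(R)}$ when $S=o(R)$.
\end{proof}

Two points are not settled here. When $\delta\geq2$ and the smaller balls may
get as many as $R$ colors, we only know that the base of the exponential lies
between $2$ and $4$. Also, Corollary~\ref{cor:super} does not cover a fixed
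exponential function $f$. This is the case needed for the question of Haramaty
and Sudan \cite{HS}, whether deterministic compression with uncertain priors is
possible with a length independent of the number of messages.

\end{document}
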